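\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Gr\"obner bases for Grassmann manifolds]
{Gr\"obner bases for Grassmann manifolds via a generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{13P10, 14M15 (primary), 05E05, 57R20 (secondary)}

\begin{abstract}
The mod 2 cohomology of the Grassmann manifold $G_{k,n}$ is the quotient of a
polynomial algebra by an ideal $I_{k,n}$, whose reduced Gr\"obner basis was
found by Petrovi\'c, Prvulovi\'c and Radovanovi\'c. We give a short,
self-contained proof of their theorem. Each member of the basis is shown to be
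a homogeneous component of a product of truncations of the total
Stiefel--Whitney class, divided by the total class. Its membership in $I_{k,n}$
and its leading term are read off from this fraction. Jaworowski's additive
basis, on which the original proof depends, is obtained as a corollary. As an
application, we recover the relations that were used to construct immersions
of $G_{5,n}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_{k,n}$ be the manifold of $k$-planes in $\mathbb{R}^{n+k}$. By a theorem
of Borel \cite{Borel}, its mod 2 cohomology is
$\mathbb{Z}_2[w_1,\ldots,w_k]/I_{k,n}$, where the $w_i$ are the
Stiefel--Whitney classes of the canonical bundle and $I_{k,n}$ is generated by
$k$ consecutive dual classes. Problems about immersions or cup-length often come
down to deciding whether a given polynomial lies in $I_{k,n}$, and a Gr\"obner
basis reduces this to division. Monks \cite{Monks} took this approach for $k=2$
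and special values of $n$. Petrovi\'c and Prvulovi\'c then treated all $n$, for
$k=2$ in \cite{PP2} and for $k=3$ in \cite{PP3}.

The general case is due to Petrovi\'c, Prvulovi\'c and Radovanovi\'c
\cite[Theorem 3.10]{PPR}. They define polynomials $g_M$, with products of
binomial coefficients as coefficients, and prove that these form the reduced
Gr\"obner basis of $I_{k,n}$. Their proof has three parts. The leading terms are
found from inequalities satisfied by the nonzero coefficients. Membership in
$I_{k,n}$ is proved by induction on $M$, through a recurrence which in turn
rests on a series of binomial identities. Finally, Jaworowski's additive basis
of the cohomology \cite{Jaworowski} is quoted. Versions of the theorem for
integral and for quantum cohomology were obtained later in \cite{PPR2} and
\cite{PR}. (We know these two papers mainly from their abstracts, and our
comparison of proofs refers to \cite{PPR}.)

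The purpose of this note is to give a simpler proof. With
$p_j=1+w_1+\cdots+w_j$, the binomial theorem shows that $g_M$ is a homogeneous
component of
\[
\frac{p_1^{m_2}p_2^{m_3}\cdots p_{k-1}^{m_k}}{p_k}.
\]
Expanding $1/p_k$ in dual classes gives $g_M\in I_{k,n}$, and reducing the
numerator modulo the denominator gives the leading term. This replaces the first
two parts of the original proof. The third is replaced by a short argument with
the Vandermonde determinant. Apart from the binomial series, the only outside
fact needed is the algebraic independence of the elementary symmetric
polynomials.

The polynomials $g_M$, the theorem, and the statement of Proposition
\ref{twoproperties} all come from \cite{PPR}. What we add is the generating
function, which we have not seen elsewhere, and the proofs based on it. The
Vandermonde argument uses classical ideas. Its key identity is Jacobi's
bialternant formula for the complete symmetric polynomials
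\cite[Chapter I, \S3]{Macdonald}, which we reprove. The passage from symmetric
to alternating polynomials is familiar from the exterior algebra approach to
Schubert calculus \cite{Gatto,LT}. For another purely algebraic basis theorem
for these rings, stated in terms of Schur polynomials, see \cite{Grinberg}.

The note is arranged as follows. In Section 2 we fix notation and show that
$I_{k,n}$ contains no nonzero polynomial of small degree. Section 3 contains the
generating function and the proof of the theorem. In Section 4, which is not
needed for that proof, we recover the recurrence and the explicit relations of
\cite{PPR}.

\section{The cohomology algebra $H^{*}(G_{k,n};\mathbb{Z}_{2})$}

Fix integers $k\geq2$ and $n\geq1$. (The assumption $n\geq k$ made in \cite{PPR}
will not be needed.) We work in $R=\mathbb{Z}_2[w_1,\ldots,w_k]$ and in the ring
of formal power series in the same variables. For a $k$-tuple
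$A=(a_1,\ldots,a_k)$ of nonnegative integers, the term
$W^A=w_1^{a_1}\cdots w_k^{a_k}$ has \emph{degree} $S_A$ and \emph{weight}
$S'_A$, where
\[
S_A=a_1+a_2+\cdots+a_k,\qquad S'_A=a_1+2a_2+\cdots+ka_k.
\]
A polynomial has degree at most $n$ if all of its terms do. For a power series
$f$, we write $[f]_r$ for the sum of its terms of weight $r$.

Put
\[
p_0=1,\qquad p_j=1+w_1+\cdots+w_j\quad(1\leq j\leq k).
\]
These are invertible power series. The dual classes are
$\overline{w}_r=[1/p_k]_r$, and Borel's description reads
\[
H^{*}(G_{k,n};\mathbb{Z}_2)\cong R/I_{k,n},\qquad
I_{k,n}=(\overline{w}_{n+1},\ldots,\overline{w}_{n+k}).
\]
From $p_k\cdot(1/p_k)=1$ we get
\begin{equation}\label{rec}
\overline{w}_r=0\ \ (r<0),\qquad \overline{w}_0=1,\qquad
\overline{w}_r=\sum_{j=1}^k w_j\overline{w}_{r-j}\ \ (r\geq1).
\end{equation}
In particular, $\overline{w}_r\in I_{k,n}$ for every $r\geq n+1$.

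\begin{lemma}\label{lowdegree}
If $f\in I_{k,n}$ has degree at most $n$, then $f=0$.
\end{lemma}

\begin{proof}
Embed $R$ in $\mathbb{Z}_2[x_1,\ldots,x_k]$ by identifying $w_j$ with the $j$-th
elementary symmetric polynomial. For $r>-k$, let $D_r$ be the determinant of the
$k\times k$ matrix whose $i$-th row is
\[
(x_i^{r+k-1},\ x_i^{k-2},\ \ldots,\ x_i,\ 1).
\]
Then $D_0\neq0$ is the Vandermonde determinant, and $D_r=0$ for $-k<r<0$ because
two columns coincide. Since $x_i^k=\sum_{j=1}^kw_jx_i^{k-j}$, linearity in the
first column gives $D_r=\sum_{j=1}^kw_jD_{r-j}$ for $r\geq1$. Comparing with
(\ref{rec}), we see that $D_r=D_0\overline{w}_r$.

For $r\geq n+1$, the first column of $D_r$ has its entries in the monomial ideal
$J=(x_1^{n+k},\ldots,x_k^{n+k})$. Hence $D_0f\in J$, so every term of $D_0f$ is
divisible by some $x_i^{n+k}$. But each $w_j$ has degree one in $x_i$, and $D_0$
has degree $k-1$ in $x_i$, so no exponent in $D_0f$ exceeds $n+k-1$. Therefore
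$D_0f=0$, and $f=0$.
\end{proof}

\section{Gr\"obner bases}

For integers $\alpha$ and $a\geq0$, let
$\binom{\alpha}{a}=\alpha(\alpha-1)\cdots(\alpha-a+1)/a!$, with
$\binom{\alpha}{0}=1$. The upper entry may be negative. Throughout,
$A=(a_1,\ldots,a_k)$ and $M=(m_2,\ldots,m_k)$ are tuples of nonnegative
integers. Following \cite{PPR}, put
\[
S_M=\sum_{j=2}^km_j,\qquad S'_M=\sum_{j=2}^k(j-1)m_j,\qquad
P(A,M)=\prod_{j=1}^{k-1}\binom{a_j+s_j}{a_j},
\]
where we abbreviate
\[
s_j=\sum_{i=j+1}^k(a_i-m_i).
\]
We also set
\[
m_1=n+1-S_M,\qquad \overline{M}=(m_1,m_2,\ldots,m_k),\qquad
d_M=n+1+S'_M=\sum_{j=1}^kjm_j.
\]

\begin{definition}[{\cite[Definition 3.2]{PPR}}]\label{defG}
Let
\[
g_M=\sum_{S'_A=d_M}P(A,M)\,W^A\in R,\qquad
G=\{g_M\mid S_M\leq n+1\}.
\]
\end{definition}

The grlex ordering compares terms first by degree and then lexicographically,
with $w_1>\cdots>w_k$. We write $\mathrm{LT}(f)$ for the largest term of
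$f\neq0$. A finite set of nonzero elements of an ideal is a \emph{Gr\"obner
basis} if the leading term of each nonzero element of the ideal is divisible by
the leading term of a member of the set. (Such a set generates the ideal, by
division.) It is \emph{reduced} if no term of one member is divisible by the
leading term of another.

We begin by summing the coefficients $P(A,M)$ over all weights at once. Let
\[
N_M=p_0^{m_1}p_1^{m_2}\cdots p_{k-1}^{m_k},\qquad F_M=N_M/p_k.
\]
The factor $p_0^{m_1}=1$ is included only to make the notation uniform.

\begin{lemma}\label{genfun}
For every $M$ we have $F_M=\sum_AP(A,M)\,W^A$. In particular,
$g_M=[F_M]_{d_M}$.
\end{lemma}

\begin{proof}
For an integer $s$ we have $\binom{-1-s}{a}=(-1)^a\binom{a+s}{a}$. The binomial
series for $p_j=p_{j-1}+w_j$ therefore gives, mod 2,
\[
p_j^{-1-s}=\sum_{a\geq0}\binom{a+s}{a}w_j^{a}\,p_{j-1}^{-1-s-a}.
\]
Take $s=s_j$, which depends only on $a_{j+1},\ldots,a_k$, and call the summation
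index $a_j$. Since $s_{j-1}=s_j+a_j-m_j$, multiplication by $p_{j-1}^{m_j}$
yields
\begin{equation}\label{step}
p_{j-1}^{m_j}\,p_j^{-1-s_j}
=\sum_{a_j\geq0}\binom{a_j+s_j}{a_j}w_j^{a_j}\,p_{j-1}^{-1-s_{j-1}}.
\end{equation}
As $s_k=0$, we have $F_M=p_0^{m_1}\cdots p_{k-1}^{m_k}\,p_k^{-1-s_k}$. Apply
(\ref{step}) to the last two factors, for $j=k,k-1,\ldots,1$ in turn. Each
application removes $p_j$ and leaves the power of $p_{j-1}$ required for the
next one. At the end only a power of $p_0=1$ remains, so
\[
F_M=\sum_A\ \prod_{j=1}^k\binom{a_j+s_j}{a_j}w_j^{a_j}.
\]
The binomial coefficient with $j=k$ equals $1$, and the product of the others is
$P(A,M)$.
\end{proof}

\begin{proposition}\label{twoproperties}
Let $S_M\leq n+1$. Then
\begin{itemize}
\item[(a)] $g_M\in I_{k,n}$;
\item[(b)] $g_M$ is the sum of $W^{\overline{M}}$ and a polynomial of degree at
most $n$.
\end{itemize}
\end{proposition}

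\begin{proof}
(a) The terms of $N_M$ have weight at most $S'_M$. By Lemma \ref{genfun},
\[
g_M=\sum_{i=0}^{S'_M}[N_M]_i\,\overline{w}_{d_M-i},
\]
and every index $d_M-i$ here is at least $n+1$.

(b) Let $q_j=w_j+\cdots+w_k$, so that $p_{j-1}=q_j+p_k$. Then $N_M$ is a product
of $m_1+\cdots+m_k=n+1$ factors of the form $q_j+p_k$, where $q_j$ and $p_k$
have degree one. Multiplying out, we get
\[
N_M=q_1^{m_1}\cdots q_k^{m_k}+p_kH,
\qquad\text{that is,}\qquad
F_M=\frac{q_1^{m_1}\cdots q_k^{m_k}}{p_k}+H,
\]
for a polynomial $H$ of degree at most $n$. The part of lowest weight in $q_j$
is $w_j$, and in $1/p_k$ it is $1$. So the part of lowest weight in the last
fraction is $W^{\overline{M}}$, and its weight is exactly $d_M$. By Lemma
\ref{genfun}, $g_M=W^{\overline{M}}+[H]_{d_M}$.
\end{proof}

The main theorem now follows.

\begin{theorem}[{\cite[Theorem 3.10]{PPR}}]\label{main}
With respect to the grlex ordering, $G$ is the reduced Gr\"obner basis of
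$I_{k,n}$.
\end{theorem}

\begin{proof}
By Proposition \ref{twoproperties}, $G\subseteq I_{k,n}$ and
$\mathrm{LT}(g_M)=W^{\overline{M}}$ for $g_M\in G$. These leading terms are all
the terms of degree $n+1$, each occurring once. If $0\neq f\in I_{k,n}$, then
$\mathrm{LT}(f)$ has degree at least $n+1$ by Lemma \ref{lowdegree}, so it is
divisible by one of them. Thus $G$ is a Gr\"obner basis. It is reduced because
the leading terms are distinct terms of degree $n+1$, while all other terms have
degree at most $n$.
\end{proof}

The same proof applies to any term ordering that compares degrees first. We also
obtain the result that was quoted in the original proof.

\begin{corollary}[Jaworowski \cite{Jaworowski}]\label{basis}
The classes $W^A$ with $S_A\leq n$ form a basis of
$H^{*}(G_{k,n};\mathbb{Z}_2)$ over $\mathbb{Z}_2$.
\end{corollary}

\begin{proof}
They are independent by Lemma \ref{lowdegree}. They span because, by Proposition
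\ref{twoproperties}, every term of degree greater than $n$ is congruent modulo
$I_{k,n}$ to a sum of terms of smaller degree.
\end{proof}

\begin{remark}
The argument also works for the integral cohomology of the complex Grassmannian,
where a strong Gr\"obner basis was first obtained in \cite{PPR2}. Replace $R$ by
$\mathbb{Z}[c_1,\ldots,c_k]$ and $w_j$ by $c_j$, and keep track of signs. In
Lemma \ref{lowdegree}, identify $c_j$ with $(-1)^j$ times the $j$-th elementary
symmetric polynomial; both recurrences then acquire a minus sign. In Lemma
\ref{genfun}, the coefficient becomes $(-1)^{S_A}P(A,M)$. In Proposition
\ref{twoproperties}, use $p_{j-1}=p_k-q_j$. It follows that the polynomials
\[
(-1)^{n+1}[F_M]_{d_M}
=\sum_{S'_A=d_M}(-1)^{n+1+S_A}P(A,M)\,c_1^{a_1}\cdots c_k^{a_k},
\qquad S_M\leq n+1,
\]
are monic and form the reduced Gr\"obner basis of
$(\overline{c}_{n+1},\ldots,\overline{c}_{n+k})$.
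\end{remark}

\section{Application to calculations in cohomology}

The generating function also gives the formulas that are used in \cite{PPR} for
computing with $G$. For $1\leq i\leq k-1$, let $M^i$ be obtained from $M$ by
increasing $m_{i+1}$ by one. Put $M^0=M$ and $M^{i,j}=(M^i)^j$. Then
$F_{M^i}=p_iF_M$ and $d_{M^i}=d_M+i$.

\begin{proposition}[{\cite[Proposition 3.6]{PPR}}]
For $1\leq i\leq j\leq k-1$,
\[
g_{M^{i,j}}=w_i\,g_{M^j}+w_{j+1}\,g_{M^{i-1}}+g_{M^{i-1,j+1}},
\]
where the last summand is omitted if $j=k-1$.
\end{proposition}

\begin{proof}
From $p_i=p_{i-1}+w_i$ and $p_j=p_{j+1}+w_{j+1}$ we get
\[
p_ip_j=w_ip_j+w_{j+1}p_{i-1}+p_{i-1}p_{j+1}.
\]
Multiply by $F_M$ and take the components of weight $d_M+i+j$. If $j=k-1$, the
last summand becomes $p_{i-1}N_M$. Its terms have weight at most $S'_M+i-1$, so
it contributes nothing.
\end{proof}

\begin{proposition}\label{relations}
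If $W^{\overline{M}}=w_1w_jw_k^{n-1}$ with $1\leq j\leq k-1$, then
\[
g_M=(w_1w_j+w_{j+1})\,w_k^{n-1}.
\]
\end{proposition}

\begin{proof}
Here $N_M=p_{j-1}(w_k+p_k)^{n-1}$ and $d_M=(n-1)k+j+1$. Write
$(w_k+p_k)^{n-1}=w_k^{n-1}+p_kK$, where the terms of the polynomial $K$ have
weight at most $(n-2)k$. Since $p_{j-1}=p_k+q_j$, we have
\[
F_M=w_k^{n-1}\left(1+\frac{q_j}{p_k}\right)+p_{j-1}K.
\]
The last summand has no term of weight $d_M$, and
$[q_j/p_k]_{j+1}=w_1w_j+w_{j+1}$.
\end{proof}

For $k=5$, Proposition \ref{relations} gives the four members of $G$ listed at
the end of \cite[Section 3]{PPR}. These relations and Corollary \ref{basis} are
all the information about $I_{5,n}$ that is used in \cite[Theorem 4.2]{PPR} to
immerse $G_{5,n}$ in $\mathbb{R}^{10n-3}$ when $8$ divides $n$. We refer to that
paper for the obstruction theory.

\begin{thebibliography}{99}

\bibitem{Borel}
A.~Borel, \emph{La cohomologie mod 2 de certains espaces homog\`enes},
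Comment. Math. Helv. \textbf{27} (1953), 165--197.

\bibitem{Gatto}
L.~Gatto, \emph{Schubert calculus via Hasse--Schmidt derivations},
Asian J. Math. \textbf{9} (2005), 315--322.

\bibitem{Grinberg}
D.~Grinberg, \emph{A basis for a quotient of symmetric polynomials},
arXiv:1910.00207.

\bibitem{Jaworowski}
J.~Jaworowski, \emph{An additive basis for the cohomology of real
Grassmannians}, Algebraic Topology, Pozna\'n 1989, Lecture Notes in Math.,
vol.~1474, Springer, 1991, pp.~231--234.

\bibitem{LT}
D.~Laksov and A.~Thorup, \emph{A determinantal formula for the exterior powers
of the polynomial ring}, Indiana Univ. Math. J. \textbf{56} (2007), 825--845.

\bibitem{Macdonald}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Monks}
K.~G.~Monks, \emph{Groebner bases and the cohomology of Grassmann manifolds with
application to immersion}, Bol. Soc. Mat. Mexicana \textbf{7} (2001), 123--136.

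\bibitem{PP2}
Z.~Z.~Petrovi\'c and B.~I.~Prvulovi\'c, \emph{On Groebner bases and immersions
of Grassmann manifolds $G_{2,n}$}, Homology Homotopy Appl. \textbf{13} (2011),
no.~2, 113--128.

\bibitem{PP3}
Z.~Z.~Petrovi\'c and B.~I.~Prvulovi\'c, \emph{Gr\"obner bases and some immersion
theorems for Grassmann manifolds $G_{3,n}$}, arXiv:1306.4814.

\bibitem{PPR}
Z.~Z.~Petrovi\'c, B.~I.~Prvulovi\'c and M.~Radovanovi\'c, \emph{Gr\"obner bases
for (all) Grassmann manifolds}, arXiv:1305.0420.

\bibitem{PPR2}
Z.~Z.~Petrovi\'c, B.~I.~Prvulovi\'c and M.~Radovanovi\'c, \emph{Multiplication
in the cohomology of Grassmannians via Gr\"obner bases}, J. Algebra (2015),
doi:10.1016/j.jalgebra.2015.04.031.

\bibitem{PR}
Z.~Z.~Petrovi\'c and M.~Radovanovi\'c, \emph{Recurrence formulas for Kostka and
inverse Kostka numbers via quantum cohomology of Grassmannians},
Algebr. Represent. Theory (2017), doi:10.1007/s10468-016-9640-5.

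\end{thebibliography}

\end{document}
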